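\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\li}{\operatorname{Li}_2}
\newcommand{\cl}{\operatorname{Cl}_2}
\newcommand{\stira}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[The Sills--Zeilberger polynomials]{On the real roots and the coefficients of the Sills--Zeilberger polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leading partial fraction coefficients of the restricted partition generating function are given by polynomials $P_r$ of degree $2r$. Sills and Zeilberger conjectured that $P_r$ is convex and alternating, with no real roots except $0$ and $1$. We prove that this is true exactly when $r\le 7$. We also find what replaces it for large $r$. There are $\kappa r+O(1)$ real roots, with $\kappa\approx 0.727$, and the coefficients, read from the top, first fail to alternate after $\delta r+O(r^{1/3})$ terms, with $\delta\approx 0.153$.
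\end{abstract}

\maketitle

\section{Introduction}
Partitions with at most $N$ parts are generated by a rational function whose poles are roots of unity. Rademacher \cite{Ra} wrote its partial fraction decomposition as
\begin{equation}\label{pf}
\prod_{j=1}^N \frac{1}{1-q^j}=\sum_{\substack{0\le h<k \le N \\ (h,k)=1}}
\sum_{\ell=1}^{\lfloor N/k \rfloor} \frac{C_{hk\ell}(N)}{(q-e^{2\pi ih/k})^\ell}.
\end{equation}
The pole of highest order is at $q=1$. Sills and Zeilberger \cite{SZ} studied its coefficients from the top down, by means of
\begin{equation}\label{defp}
P_r(N):=(-1)^N N!\,(-4)^r r!\, C_{01(N-r)}(N) \qquad (N>r).
\end{equation}
For example,
$$
P_1(N)=N^2-N,\qquad P_2(N)=N^4-\tfrac{22}{9}N^3+\tfrac{13}{3}N^2-\tfrac{26}{9}N .
$$

\begin{conj}[Sills and Zeilberger {\cite[Conj. 3.1]{SZ}}]\label{sz}
For $r\ge1$, the function $P_r$ is a monic polynomial of degree $2r$. It is convex, its coefficients alternate in sign, and its real roots are just $0$ and $1$.
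\end{conj}

O'Sullivan proved in \cite[Thm. 7.3]{OS1} that $P_r$ is a monic polynomial of degree $2r$ vanishing at $0$ and $1$. He also confirmed the signs of the three highest and the two lowest coefficients. The other assertions were left open, with some doubt expressed about convexity. Later work has concerned $C_{hk\ell}(N)$ with $\ell$ fixed. Rademacher's conjecture that these numbers converge was disproved by Drmota and Gerhold \cite{DG} and by O'Sullivan \cite{OS2}, and their full asymptotic expansions are in \cite{OS3}. The oscillation found in \cite{DG,OS3} forces $P_r$ to change sign near $x=r$ for large $r$, although we have not seen this consequence recorded. It does not show for which $r$ the conjecture holds, how many real roots there are, or whether the coefficients alternate.

In this paper we answer these questions. After some initial formulas in Section \ref{init}, we prove in Section \ref{small} that Conjecture \ref{sz} is true for $r\le7$ and false for every $r\ge8$. Sections \ref{integral} -- \ref{roots} give the asymptotics of $P_r$ along the whole real line. They show that the real roots extend from about $-0.0978r$ to about $1.0207r$, and that their number is
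$$
\kappa r+O(1),\qquad \kappa\approx0.727 .
$$
In Section \ref{signs} we prove that the first coefficient to break the alternation is that of $x^{2r-J(r)}$, where
$$
J(r)=\delta r+\bigl(\delta'+o(1)\bigr)r^{1/3},\qquad \delta\approx0.1530,\quad \delta'\approx0.73 .
$$
The exact constants are given in Theorems \ref{real} and \ref{alt}.

\section{Initial formulas for the polynomials}\label{init}
Write $Q_r:=P_r/(4^r r!)$, and let $[u^r]$ denote the coefficient of $u^r$. Putting $q=1-u$ in \eqref{pf} gives, for $N>r$,
\begin{equation}\label{prod}
Q_r(N)=[u^r]\prod_{j=1}^N\frac{ju}{1-(1-u)^j}.
\end{equation}
Let $\Omega$ be the plane cut along the two rays $\pm i[2\pi,\infty)$. On $\Omega$ define
$$
g(s):=\log\frac{\sinh (s/2)}{s/2}=\sum_{m=1}^\infty\log\Bigl(1+\frac{s^2}{4\pi^2m^2}\Bigr),\qquad f(s):=\frac s2-g(s)=\log\frac{s}{1-e^{-s}} .
$$
Near $0$ we have $g(s)=\sum_{m\ge1}c_ms^{2m}$, where, in terms of Bernoulli numbers,
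$$
c_m=\frac{B_{2m}}{2m\,(2m)!}=\frac{(-1)^{m+1}\zeta(2m)}{m(2\pi)^{2m}} .
$$
The polynomial $S_{2m}(x):=B_{2m+1}(x+1)/(2m+1)$ interpolates $1^{2m}+\dots+N^{2m}$. Hence the formal series
$$
H(x,t):=\exp\Bigl(-\sum_{m=1}^\infty c_mS_{2m}(x)t^{2m}\Bigr)
$$
satisfies $H(x,t)=H(x-1,t)e^{-g(xt)}$ and $H(0,t)=H(-1,t)=1$.

Set $u=1-e^{-t}$. The $j$th factor in \eqref{prod} is then $e^{f(jt)-f(t)}$, and so
\begin{equation}\label{gen}
\sum_{r=0}^\infty Q_r(x)u^r=\exp\Bigl(\frac{x(x-1)}4t+xg(t)\Bigr)H(x,t).
\end{equation}
The coefficients on the right are polynomials in $x$, so \eqref{gen} defines $Q_r(x)$ for all $x$, and \eqref{prod} holds for all $N\ge1$. Changing the variable from $u$ to $t$ in the residue gives
\begin{equation}\label{gent}
Q_r(x)=[t^r]\exp\Bigl(\Bigl(\frac{x(x-1)}4+\frac{r-1}2\Bigr)t+(x-r-1)g(t)\Bigr)H(x,t).
\end{equation}
These identities are forms of those in \cite[Sect. 7]{OS1}.

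\section{The range of the conjecture}\label{small}
The next proof adapts the treatment of $P_r'(0)$ in \cite[Thm. 7.4]{OS1}.

\begin{lemma}\label{deriv}
For $r\ge110$ we have $Q_r'(1)<-3$.
\end{lemma}
\begin{proof}
The series \eqref{gen} equals $1$ at $x=1$, and $S_i'(1)=B_i+i$ for even $i\ge 2$. Also $r!\,[u^r]\,t^i/i!$ is the Stirling cycle number $\stira ri$. Therefore
$$
r!\,Q_r'(1)=\sum_{i=1}^r\stira ri e_i ,
$$
where $e_1=1/4$, $e_i=-B_i(B_i+i-1)/i$ for even $i$, and $e_i=0$ otherwise.

If $i\ge2$ and $e_i>0$, then $-(i-1)<B_i<0$. This forces $i\le16$, and then $e_i\le(i-1)^2/(4i)<4$. Since $\sum_i\stira ri=r!$, the positive terms total less than $4\,r!$. For even $i\ge110$, Stirling's formula gives
$$
-e_i\ge\frac{B_i^2}{2i}\ge\frac{2\,(i!)^2}{i(4\pi^2)^i}\ge\frac{2\sqrt{2\pi i}}{i}\Bigl(\frac i{4\pi^2e}\Bigr)^i\,i!>7\,i! .
$$
Let $i$ be the even one of $r$ and $r-1$. Then $\stira ri\,i!\ge r!$, so this term is less than $-7\,r!$.
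\end{proof}

\begin{theorem}\label{range}
Conjecture \ref{sz} is true for $1\le r\le7$. For every $r\ge8$, the polynomial $P_r$ has a real root greater than $1$ and is not convex. For every $r\ge110$ it is not alternating.
\end{theorem}
\begin{proof}
The polynomials with $r\le4$ are listed in \cite[Thm. 3.2]{SZ}. Expanding \eqref{gent} gives the next three:
\begin{align*}
135P_5={}&x(x^2-x+8)(135x^7-1140x^6+5830x^5-18912x^4\\
&\quad+45055x^3-73020x^2+87220x-45168),\\
59535P_6={}&x(59535x^{11}-754110x^{10}+5986575x^9-33103126x^8+141593193x^7\\
&\quad-476748402x^6+1298333925x^5-2816988258x^4+4908105972x^3\\
&\quad-6360359768x^2+6187053600x-2853179136),\\
8505P_7={}&x(x^2-x+12)(8505x^{11}-130410x^{10}+1114785x^9-6618682x^8\\
&\quad+29649375x^7-104687286x^6+295249563x^5-667503102x^4\\
&\quad+1193120460x^3-1616093864x^2+1616140512x-740249856).
\end{align*}
All seven alternate. Write $P_r''(1+z)=\sum b_iz^i$, with $b_i$ as in Table \ref{conv}. By completing squares, $P_r''$ is positive on $\mathbb R$ provided that the numbers
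$$
d_0:=b_0,\qquad d_i:=b_{2i}-\frac{b_{2i-1}^2}{4d_{i-1}}\quad(1\le i\le r-1)
$$
are positive. In every case $d_i>b_{2i}/3>0$. Thus $P_r$ is strictly convex for $r\le 7$, and its only real roots are $0$ and $1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l}
$r$ & $b_0,b_1,\dots,b_{2r-2}$, each to the nearest integer\\ \hline
1 & $2$\\
2 & $6,\ 9,\ 12$\\
3 & $31,\ 54,\ 92,\ 33,\ 30$\\
4 & $232,\ 362,\ 740,\ 275,\ 398,\ 56,\ 56$\\
5 & $2329,\ 2637,\ 7019,\ 1087,\ 4494,\ 261,\ 1099,\ 40,\ 90$\\
6 & $28648,\ 13936,\ 78670,\ -24559,\ 54842,\ -13426,\ 17028,\ -1954,\ 2450,\ -73,\ 132$\\
7 & $402762,\ -203197,\ 1048387,\ -1151068,\ 835449,\ -601132,\ 298551,$\\
  & $-123754,\ 53607,\ -11264,\ 4894,\ -364,\ 182$
\end{tabular}
\caption{}\label{conv}
\end{table}

For each $r$ with $8\le r\le109$, Table \ref{wit} gives an $N$ with $Q_r(N)<0$. This is a finite check on the rational numbers \eqref{prod}. For $r=13$ and $r=14$, direct expansion gives $Q_{13}(10)\approx-1.12\times10^6$ and $Q_{14}(11)\approx-1.47\times10^7$. The other entries are most quickly seen from the partial fractions of \eqref{prod}. The two poles nearest to $u=0$ contribute
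$$
-\frac{2\,N!}{N^2}\Bigl(2\sin\frac\pi N\Bigr)^{N-r-1}\cos\Bigl((r-1)\Bigl(\frac\pi2-\frac\pi N\Bigr)-\frac{N\pi}2\Bigr),
$$
and in each case this is negative and outweighs the contribution of the remaining poles. For instance,
$$
Q_r(3)=4\cdot3^{-r/2}\sin\frac{(r-1)\pi}6+3\cdot2^{-r},\qquad Q_8(3)=-\frac2{81}+\frac3{256}<0 .
$$

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l||c|l}
$N$ & $r$ & $N$ & $r$\\ \hline
3 & $r\equiv 0,8,9,10,11 \bmod 12$ & 8 & $54,86,91$\\
4 & $r\equiv 1,2,16,17,18 \bmod 24$ & 9 & $85$\\
5 & $30,37,43,55,62,102,103,109$ & 10 & $13,19$\\
6 & $r\equiv 3,4,5,15 \bmod 24$ & 11 & $14$\\
7 & $38,61,67,78,79$ & 13 & $31$
\end{tabular}
\caption{}\label{wit}
\end{table}

Together with Lemma \ref{deriv}, this shows that $P_r$ is negative somewhere in $(1,\infty)$ for every $r\ge8$. Being monic, it has a third real root there, so it is not convex.

Finally, \eqref{gen} equals $t/u$ at $x=-1$, so $Q_r(-1)=1/(r+1)$. If $Q_r$ alternates, then $|Q_r'(1)|\le2rQ_r(-1)<2$. For $r\ge110$ this contradicts Lemma \ref{deriv}.
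\end{proof}

\section{An integral formula for $P_r(x)$}\label{integral}
For general $x$ the series $H(x,t)$ diverges, so Cauchy's formula does not apply to \eqref{gent}. We replace $H$ by a function with a jump across the real axis. This is an elementary, truncated version of the Borel summation that leads to Faddeev's quantum dilogarithm; see Garoufalidis and Kashaev \cite{GK}. For complex $|a|\le2$ and real $0<|\tau|\le1$, set
\begin{equation}\label{xi}
\Xi(a,\tau):=\operatorname{sgn}(\tau)\sum_{n,k\ge1}\frac{\sin2\pi na}{n}e^{-4\pi^2nk/|\tau|}
=\operatorname{sgn}(\tau)\,e^{-4\pi^2/|\tau|}\bigl(\sin2\pi a+O(\tau)\bigr).
\end{equation}

\begin{lemma}\label{sum}
For $|a|\le2$ there is a function $\mathcal H(a,t)$, holomorphic for small non-real $t$, with asymptotic expansion $H(a,t)$ as $t\to0$, uniformly in $\arg t$. It extends continuously to the real axis from above and from below, with values $\mathcal H_0(a,t)e^{\mp i\Xi(a,t)}$, where $\mathcal H_0$ is even in $t$. Both $\mathcal H$ and $\mathcal H_0$ are $1+O(t^2)$, uniformly in $a$.
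\end{lemma}
\begin{proof}
The number $S_{2m}(a)/(2m)!$ is the residue at $0$ of $z^{-2m-1}e^{(a+1)z}/(e^z-1)$. Integrating over $|z|=(2m+1)\pi$ gives, for an absolute constant $C$,
$$
c_mS_{2m}(a)=\frac2\pi\sum_{n\le m}\sum_{k\ge1}\frac{\sin2\pi na}{n}\,\frac{(2m-1)!}{(4\pi^2nk)^{2m}}+O(C^m).
$$
The last quotient equals $\int_0^\infty e^{-4\pi^2nk/\tau}\tau^{-2m-1}d\tau$. We have $|\sin2\pi na|\le e^{4\pi n}$ and $\sum_ke^{-4\pi^2nk/\tau}\le\tau$, so the range $\tau>1$ contributes $O(C^m)$, after enlarging $C$. For $\tau\le1$ we have $e^{4\pi n}\le e^{2\pi^2nk/\tau}$, so including the terms with $n>m$ on this range costs $O(1)$. Hence
$$
-c_mS_{2m}(a)=\varepsilon_m(a)-\frac2\pi\int_0^1\Xi(a,\tau)\tau^{-2m-1}d\tau,\qquad\varepsilon_m(a)=O(C^m).
$$
Define
$$
\log\mathcal H(a,t):=\sum_{m\ge1}\varepsilon_m(a)t^{2m}-\frac{t^2}\pi\int_{-1}^1\frac{\Xi(a,\tau)}{\tau^2(\tau-t)}\,d\tau .
$$
For every $M$, the function $\Xi(a,\tau)\tau^{-M}$ is smooth on $[-1,1]$, so its Cauchy integral is bounded near $t=0$. Expanding $1/(\tau-t)$ with a remainder therefore gives the asymptotic expansion. The Plemelj formulas give the boundary values, with $\mathcal H_0$ coming from the principal value.
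\end{proof}

Let $x=X+a$ with $X$ real and $|a|\le1$. Put $N=\lfloor X\rfloor$ and $a_0=x-N$. In the expression following $[t^r]$ in \eqref{gent}, replace $H(x,t)$ by
$$
\mathcal H(a_0,t)\exp\Bigl(-\sum_{j=1}^Ng\bigl((a_0+j)t\bigr)\Bigr),
$$
where $\sum_1^N$ means $-\sum_{N+1}^0$ if $N<0$. Call the result $F(t)$, and define $F_0(t)$ in the same way from $\mathcal H_0$. We use the notation
$$
\xi:=X/r,\qquad w:=rt,\qquad s:=Xt=\xi w,\qquad\Phi(s):=\int_0^1f(sv)\,dv .
$$

\begin{prop}\label{formula}
Let $\mathcal C$ be a simple closed contour around $t=0$, meeting the real axis only at $\pm T$. Suppose that, on and inside $\mathcal C$, the variable $w$ is bounded and $s$ lies in a fixed compact subset of $\Omega$. Then for large $r$,
\begin{equation}\label{int}
Q_r(x)=\frac1{2\pi i}\int_{\mathcal C}F(t)\frac{dt}{t^{r+1}}
-\frac1\pi\int_0^TF_0(t)\sin\Xi(a_0,t)\Bigl(1+(-1)^re^{-(x(x-1)/2+r-1)t}\Bigr)\frac{dt}{t^{r+1}},
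\end{equation}
and both $F(t)$ and $F_0(t)$ are equal to
\begin{equation}\label{em}
\exp\Bigl(X\Phi(s)+af(s)+\tfrac12\bigl(f(s)-s+w\bigr)+O(1/r)\Bigr).
\end{equation}
If $X<0$, then \eqref{int} holds whenever $w$ and $s$ are bounded, and in that case $F(t)=O(e^{X\Phi(\Re s)})$.
\end{prop}
\begin{proof}
By Lemma \ref{sum}, $Q_r(x)$ is the limit of $\frac1{2\pi i}\int F(t)t^{-r-1}dt$ over circles shrinking to $0$. Deform the upper and lower semicircles separately out to $\mathcal C$. The jump of $F$ across $[-T,T]$ is $-2iF_0\sin\Xi$. Combining $t$ with $-t$ gives \eqref{int}.

By the midpoint rule,
$$
\sum_{j=1}^Ng\bigl((a_0+j)t\bigr)=\frac1t\int_0^sg(v)\,dv+\Bigl(a+\frac12\Bigr)g(s)+O(1/r).
$$
Since also $(x-r-1)g(t)=O(1/r)$, we obtain \eqref{em}.

For $X<0$ the sum over $j$ contributes factors $e^{g(z)}=\int_{-1/2}^{1/2}e^{zv}dv$. These are entire and satisfy $|e^{g(z)}|\le e^{g(\Re z)}$, which gives the last assertion.
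\end{proof}

\section{The saddle-points}\label{saddles}
Put $\lambda:=r/|X|$, and assume until the end of Proposition \ref{path} that $X>0$. By \eqref{em}, the first integrand in \eqref{int} is governed by $X^re^{X\phi_\lambda(s)}$, where
$$
\phi_\lambda(s):=\Phi(s)-\lambda\log s .
$$
For the second integrand, $\phi_\lambda(s)$ is replaced by $\phi_\lambda(s)-4\pi^2/s$. The saddle-points of $\phi_\lambda$ solve $\psi(s)=\lambda$, where
$$
\psi(s):=s\Phi'(s)=f(s)-\Phi(s)=1-\frac1s\int_0^s\frac{v\,dv}{e^v-1}.
$$
On $(0,\infty)$ we have $\psi'>0$, and $\psi$ increases from $0$ to $1$.

Write $s=\sigma+iy=Re^{i\theta}$. For $\sigma>0$,
\begin{equation}\label{dilog}
\Phi(s)=\log s-1+\frac{L(s)}s,\qquad\psi(s)=1+L'(s)-\frac{L(s)}s,\qquad L(s):=\frac{\pi^2}6-\li(e^{-s}),
\end{equation}
with $L'(s)=-\log(1-e^{-s})$. Values on $\sigma=0$ are taken as limits from the right. The function $L$ has period $2\pi i$, and $L(iy)=y(2\pi-y)/4+i\cl(y)$ for $0\le y\le2\pi$. Here $\cl(y)=\sum n^{-2}\sin ny$ is Clausen's function, which satisfies $|\cl|<1.02$ and $0\le\cl(\pi-v)\le v\log2$ for $0\le v\le\pi$. By the maximum principle and the series for $\li$,
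$$
0\le\Re L\le\frac{\pi^2}4,\qquad|\Im L|<1.02,\qquad\Bigl|L-\frac{\pi^2}6\Bigr|\le\li(e^{-\sigma})\le\frac{\pi^2}6e^{-\sigma}.
$$
We will also use $\li(e^{-2})<0.141$.

\begin{lemma}\label{arc}
If $\sigma\ge0$ and $y>0$, then $\Re\Phi(s)<\Phi(|s|)$.
\end{lemma}
\begin{proof}
For $0<y\le3\pi/2$ we have $|1-e^{-s}|>1-e^{-|s|}$. This is clear if $|1-e^{-s}|\ge1$. Otherwise $y<\pi/2$, and it follows from $s=\sum_{n\ge1}(1-e^{-s})^n/n$. Hence $\Re f(sv)<f(Rv)$ for $0<v\le1$, and we integrate over $v$.

For $y>3\pi/2$ we must show that $\Re(e^{-i\theta}L(s))<L(R)$. If $\sigma\le1$, the left side is at most $\pi^2/(4R)+1.02<1.6<L(R)$. If $\sigma\ge1$, it is enough that $1-\cos\theta>e^{-\sigma}+e^{-R}$. This holds because
$$
1-\cos\theta\ge\frac{\sin^2\theta}2\ge\frac{11}{\sigma^2+22},\qquad(\sigma^2+22)(e^{-\sigma}+e^{-R})\le\frac{23}e+R^2e^{-R}<11 .\qedhere
$$
\end{proof}

The analysis in \cite{DG,OS3} corresponds to $\lambda=1$, with a saddle-point near $1.606+7.423i$. We need to follow this point as $\lambda$ varies. The curve it traces will then serve as the path of integration for every $\lambda$. Put $R_0:=2\pi\sqrt2$.

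\begin{lemma}\label{curve}
There is a curve $\Gamma$ from $2\pi i$ to $iR_0$ which, apart from its ends, lies in the rectangle $0<\sigma<2$, $2\pi<y<3\pi$ and is smoothly parametrized by $R=|s|$. It has the following properties.
\begin{enumerate}
\item On $\Gamma$ the function $\psi$ is real, $d\psi/dR<0$, and $\psi$ decreases from $+\infty$ to a number $\lambda_0<1/2$.
\item We have $0<\Im f<\pi/2$ on $\Gamma$.
\item Some point $s'$ of $\Gamma$ has $\Re(L(s')/s')>0.06$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that the harmonic function $W:=5\Im\psi-\Re(s\psi')$ is positive in the rectangle. Let $b:=-\Im L'(s)\in[0,\pi/2]$ and $U:=\Re\bigl((1-e^{-s})^{-1}\bigr)\ge(1+e^{-\sigma})^{-1}$. Since $-s\psi'=s/(e^s-1)+\psi-1$, we have
$$
W=\bigl[\sigma(U-1)+\Re L'\bigr]+\bigl[yU\tan b-5b\bigr]+\Re\frac{(5i-1)L}s .
$$
The first bracket is at least $-\sigma/(e^\sigma+1)-\log(1+e^{-\sigma})$, which increases with $\sigma$ from $-\log2$. So $W$ is bounded below, and by the minimum principle it is enough to check the four sides, omitting the corner $2\pi i$.

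On $y=2\pi$ we have $b=0$, and the first and last terms are positive. On the sides $y=3\pi$ and $\sigma=2$ we have $\frac{\pi^2}6\Re\frac{5i-1}s>0.79$. On $y=3\pi$, also $b=0$ and $L\ge\pi^2/6$, so $W>0.79-\log2$. On $\sigma=2$ we have $yU>5$, so $W>-0.37+0.79-0.11$.

On $\sigma=0$ we have $U=1/2$, $y=3\pi-2b$ and $\Re L=\pi^2/4-b^2$. Also $\Im L\le2b\log2$ and $\Re L'=-\log(2\cos b)\ge b^2/2-\log2$. Using $\tan b\ge b+b^3/3$, we find
\begin{align*}
W&\ge\frac{b^2}2-\log2+\Bigl(\frac{3\pi}2-5\Bigr)b-b^2+\frac\pi3b^3+\frac{5(\pi^2/4-b^2)}{3\pi}-\frac{b\log2}\pi\\
&\ge0.61-0.51b-1.04b^2+1.04b^3 .
\end{align*}
The minimum of this cubic for $b\ge0$ is near $b=0.857$ and exceeds $0.06$. Thus $W>0$.

It follows that $\partial_\theta(e^{-5\theta}\Im\psi)=-e^{-5\theta}W<0$ in the rectangle. By \eqref{dilog}, $\Im\psi=yL/|s|^2>0$ on $y=2\pi$. On $\sigma=2$,
$$
\Im\psi\ge\frac{\pi^2y}{6|s|^2}-\frac{0.141}{|s|}-\arcsin e^{-2}>0.167-0.022-0.136>0 .
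$$
On $\sigma=0$ we have $\Im\psi=y/4-2\pi^2/y$, which is negative for $y<R_0$ and vanishes at $R_0$. So each circle $|s|=R$ with $2\pi<R<R_0$ contains exactly one zero of $\Im\psi$ in the rectangle, and this zero is simple. For $R=R_0$ the only zero is $iR_0$. These zeros form $\Gamma$.

On $\Gamma$ we have $\Re(s\psi')=-W<0$ and $d\log R=\Re(1/(s\psi'))\,d\psi$. Also $\psi(iR_0)\le1-\log|2\sin\pi\sqrt2|<1/2$. This proves (i). For (ii), note that $\Im f=\theta+\Im(L/s)=\theta-b$ on $\Gamma$, while $|L/s|\le\pi/6<\theta$.

For (iii), take $s'\in\Gamma$ with $y=5\pi/2$. There $e^{-s'}=-ie^{-\sigma}$, so $\Re L\ge\pi^2/6$ and $\Im L\ge\frac89e^{-\sigma}$. Hence $\Re(L/s')\ge(1.64\sigma+6.98e^{-\sigma})/65.7>4/65.7$.
\end{proof}

Three critical values now compete.
\begin{enumerate}
\item For $\lambda<1$, let $s_1>0$ solve $\psi(s_1)=\lambda$, and put $m_1:=\phi_\lambda(s_1)$.
\item For $\lambda>\lambda_0$, let $s_2\in\Gamma$ solve $\psi(s_2)=\lambda$, and put $m_2:=\Re\phi_\lambda(s_2)$. Along $\Gamma$ we have $d\Re\phi_\lambda=(\psi-\lambda)\,d\log R$. So $s_2$ is the unique maximum of $\Re\phi_\lambda$ on $\Gamma$, and it is nondegenerate.
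\item For $\lambda>1$, let $m_3$ be the maximum of $\phi_\lambda(s)-4\pi^2/s$ on $(0,\infty)$. It is nondegenerate, and is attained at the unique solution $s_3$ of $(\lambda-1)s=4\pi^2-\int_0^sv\,dv/(e^v-1)$. For $\lambda\le1$ the function $\phi_\lambda(s)-4\pi^2/s$ is increasing.
\end{enumerate}
In each case $dm_i/d\lambda=-\log|s_i|$.

As $\lambda$ goes from $\lambda_0$ to $1$, the point $s_1$ increases from below $2\pi$ to $\infty$, while $|s_2|$ decreases. So $s_1=|s_2|$ at a single value $\lambda_1$, and there $m_2<m_1$ by Lemma \ref{arc}. On $(\lambda_1,1)$ the difference $m_2-m_1$ has positive derivative. As $\lambda\to1$ we have $m_1\to-1$, whereas $m_2(1)\ge\Re\phi_1(s')>-0.94$. Hence $m_2-m_1$ has exactly one zero in $(\lambda_1,1)$, and it is simple. We call it $1/\gamma$.

Next let $\mu=\lambda-1$. For $0<\mu\le2\pi$,
$$
m_3\le\max_{s>0}\Bigl(-1-\mu\log s-\frac{37}s\Bigr)=-1-\mu\log\frac{37e}\mu<-1-\mu\log R_0<\Re\phi_\lambda(s')\le m_2 .
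$$
For $\mu\ge2\pi$ we have $s_3<4\pi^2/\mu\le2\pi<|s_2|$, so $m_3-m_2$ has positive derivative and tends to $\infty$. It therefore has exactly one zero, which is simple. We call it $1/\beta$.

\begin{prop}\label{path}
Let $M:=m_1$ for $0<\lambda\le1/\gamma$, and $M:=m_2$ for $\lambda\ge1/\gamma$. There is a simple closed contour around $0$ in $\Omega$, symmetric in both axes, on which $\Re\phi_\lambda<M$ with the following exceptions. If $\lambda\le1/\gamma$, it passes through $s_1$ along the circle $|s|=s_1$. If $\lambda\ge1/\gamma$, it passes through $s_2$ and $\overline{s_2}$ along $\Gamma$ and $\overline\Gamma$. It meets the real axis only at $\pm R_1$, where $R_1>s_3$ if $\lambda>1$.
\end{prop}
\begin{proof}
If $\lambda<1$, take $R_1=s_1$. If $\lambda\ge1$, take $R_1>R_0$ so large that $\phi_\lambda(R_1)<m_2$, with $R_1>s_3$ when $\lambda>1$. In both cases $\phi_\lambda(R_1)\le M$.

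Extend $\Gamma$ by the polygonal tail from $iR_0$ through $4\pi i$ and $2+4\pi i$ to $2+i\infty$. The modulus increases along this path. Follow it from $2\pi i$ until $|s|=R_1$, and then follow that circle down to $R_1$. If $R_1\le2\pi$, use only the quarter circle.

Lemma \ref{arc} gives the required inequality on the circular arc. If $\lambda>\lambda_1$, the part on $\Gamma$ has its maximum $m_2$ at $s_2$. If $\lambda\le\lambda_1$, then $\Re\phi_\lambda$ increases along this part, and so is less than $m_1$ there.

Suppose that the tail is reached, so that $R_1>R_0$. On the tail we have $\Re(e^{-i\theta}L)<0.41$. Indeed, this quantity is $\cl(y)\le(3\pi-R_0)\log2$ on the first segment, is at most $\pi/12$ on the second, and is at most $\pi/12+0.141$ on the third. Therefore
$$
\Re\phi_\lambda(s)<B(|s|),\qquad B(R):=-1+\frac{0.41}R+(1-\lambda)\log R .
$$
The function $B$ is convex in $\log R$, and $B(R_1)<\phi_\lambda(R_1)\le M$. It remains to see that $B(R_0)<M$. Note that $0.41/R_0<0.0462$. If $\lambda\ge29/30$, then
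$$
M-B(R_0)\ge\Re\phi_\lambda(s')-B(R_0)>0.06-0.0462-\tfrac1{30}\log\sqrt2>0 .
$$
If $\lambda<29/30$, then
$$
M-B(R_0)\ge\phi_\lambda(R_1)-B(R_0)>\frac{1.6}{R_1}-0.0462+\frac1{30}\log\frac{R_1}{R_0}>0,
$$
the middle expression being least at $R_1=48$.

Since $\Phi$ is continuous on the closed quadrant, we may move the path slightly off the cut, so that it starts on the imaginary axis below $2\pi i$. Now reflect it in both axes, and use $\Re\Phi(-\overline s)=\Re\Phi(s)-\sigma/2$.
\end{proof}

The case $X<0$ is simpler. Replace $s$ by $-s$ and put
$$
\Psi(s):=-\Phi(-s)=\frac1s\int_0^s\log\frac{e^v-1}v\,dv,\qquad\tilde\phi_\lambda(s):=\Psi(s)-\lambda\log s .
$$
The first integrand in \eqref{int} is now governed by $|X|^re^{|X|\tilde\phi_\lambda(s)}$. The function $\Psi$ increases on $\mathbb R$, and $s^2\Psi'(s)=\int_0^s\bigl(v/(1-e^{-v})-1\bigr)dv$ is strictly convex. So $\tilde\phi_\lambda$ has a single positive critical point $\tilde s_1$, a nondegenerate minimum with value $\tilde m_1$.

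The derivative of $\tilde\phi_\lambda(s)-4\pi^2/s$ has the sign of the convex function $s^2\Psi'(s)+4\pi^2-\lambda s$. Hence there is a $\lambda_2$ such that $\tilde\phi_\lambda(s)-4\pi^2/s$ is increasing for $\lambda\le\lambda_2$. For $\lambda>\lambda_2$ it has exactly one local maximum $\tilde m_3$, which is nondegenerate and is attained at a point $\tilde s_3<\tilde s_1$. The difference $\tilde m_3-\tilde m_1$ is negative near $\lambda_2$, and its derivative $\log(\tilde s_1/\tilde s_3)$ is positive and increasing. So it has exactly one zero, which is simple. We call it $1/\alpha$.

\section{The real roots}\label{roots}
Numerical solution of the three equations above gives
$$
\alpha\approx0.0978,\qquad\beta\approx0.0574,\qquad\gamma\approx1.0207 .
$$
These values are not needed in the proofs.

\begin{prop}\label{asym}
Fix a small $\epsilon>0$. As $r\to\infty$, uniformly for $X=\xi r\in\mathbb R$ and $|a|\le1$,
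\begin{multline}\label{three}
Q_r(X+a)=M_1\bigl(e^{af_1}+o(1)\bigr)+M_2\bigl(e^{af_2+i\Theta}+e^{a\overline{f_2}-i\Theta}+o(1)\bigr)\\
-M_3\bigl(e^{af_3}\sin2\pi(X+a)+o(1)\bigr).
\end{multline}
The first term is present only for $\xi\le-\alpha+\epsilon$ or $\xi\ge\gamma-\epsilon$, the second only for $\beta-\epsilon\le\xi\le\gamma+\epsilon$, and the third only for $-\alpha-\epsilon\le\xi\le\beta+\epsilon$. The quantities $M_i$, $f_i$ and $\Theta$ do not depend on $a$. Each $M_i$ is positive, $f_1$ and $f_3$ are real and bounded, and
$$
f_2=f(s_2),\qquad\Theta=X\Im\phi_\lambda(s_2)+\Theta_0(\lambda)
$$
with $\Theta_0$ smooth. Where two terms are present, $M_i\asymp r^{-1/2}|X|^re^{|X|m_i}$, with $\tilde m_i$ in place of $m_i$ if $X<0$.
\end{prop}
\begin{proof}
It is enough to treat sequences along which $\xi$ has a limit $\xi_0\in[-\infty,\infty]$. We apply Laplace's method \cite[Chaps. 3, 4]{Ol} to \eqref{int}, using \eqref{xi} and \eqref{em}. In each term, $f_i$ is the value of $f(Xt)$ at the critical point.

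A real saddle-point, crossed vertically, gives the first term of \eqref{three}. The pair $s_2$, $\overline{s_2}$ gives the second. An interior maximum in the second integral of \eqref{int} gives the third. To see this last point, note that either $s\to0$ or $Xs\to\infty$ near that maximum. So the bracket in \eqref{int}, which is bounded throughout, equals $1+(-1)^re^{-Xs/2-w}+o(1)$ there. Its main part is independent of $a$ and lies between positive constants. It remains to choose $\mathcal C$ and see which terms occur.

If $0<\xi_0<\infty$, use the contour of Proposition \ref{path} for $\lambda=1/\xi_0$, adjusted slightly to pass through the moving saddle-points. On $(0,R_1]$ the exponent $\phi_\lambda(s)-4\pi^2/s$ stays below $M$ when $\xi_0>\beta$. Otherwise it has the maximum $m_3\ge m_2$, with equality only for $\xi_0=\beta$.

If $-\infty<\xi_0<0$, use the circle $|s|=\tilde s_1$. By the last part of Proposition \ref{formula}, only a neighborhood of the real saddle-point matters on this circle. The second integral is exponentially smaller than the first when $\xi_0<-\alpha$. Otherwise its exponent has the maximum $\tilde m_3\ge\tilde m_1$, with equality only for $\xi_0=-\alpha$.

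If $\xi_0=0$, use the circle $|w|=200$. After removing the factor $r^r$, the two exponents, divided by $r$, tend to $-\log w$ and $-\log w-4\pi^2/w$. The second has the nondegenerate maximum $-\log(4\pi^2e)>-\log200$, so only the third term occurs.

If $\xi_0=\pm\infty$, use the circle through the real saddle-point, on which $|s|\sim4\lambda$. In terms of $\theta=\arg t$, the exponent minus its saddle value, divided by $r$, converges with all derivatives to $e^{i\theta}-1-i\theta$. This gives the first term. The exponent in the second integral is increasing, so that integral is negligible.
\end{proof}

\begin{theorem}\label{real}
The number of real roots of $P_r$, counted with or without multiplicity, is $\kappa r+O(1)$, where
$$
\kappa:=2\alpha+2\beta+\frac1\pi\int_\beta^\gamma\Im f\bigl(s_2(1/\xi)\bigr)\,d\xi\approx0.727 .
$$
The smallest real root is $-\alpha r+O(1)$ and the largest is $\gamma r+O(1)$.
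\end{theorem}
\begin{proof}
The zeros defining $\alpha$, $\beta$ and $\gamma$ are simple. So if $X$ is at distance at least $D$ from $-\alpha r$, $\beta r$ and $\gamma r$, then one $M_i$ in \eqref{three} exceeds any other by a factor $\gg e^{cD}$, with $c>0$ fixed. Take $D$ to be a large constant.

For $X\le-\alpha r-D$ and for $X\ge\gamma r+D$ we get $Q_r(X)>0$.

On $[-\alpha r+D,\beta r-D]$ the third term dominates. By Rouch\'e's theorem there is exactly one root near each point of $\frac12\mathbb Z$, and it is real by symmetry. There are no other real roots here. This gives $2(\alpha+\beta)r+O(1)$ simple roots.

On $[\beta r+D,\gamma r-D]$, formula \eqref{three} and Cauchy's estimate show that $Q_r(X)/(2M_2)$ is close to $\cos\Theta$, and that $Q_r'(X)/(2M_2)$ is close to $\Re f_2\cos\Theta-\Im f_2\sin\Theta$. Moreover
$$
\frac{d\Theta}{dX}=\Im\Phi(s_2)+O(1/r)=\Im f_2+O(1/r),
$$
and $\Im f_2$ is bounded below by a positive constant, by Lemma \ref{curve}. So there is exactly one root, which is simple, near each zero of $\cos\Theta$, and there are no others. Their number is $\frac r\pi\int_\beta^\gamma\Im f_2\,d\xi+O(1)$.

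Three intervals of length $2D$ remain. For $X$ in these, divide \eqref{three} by the largest $M_i$. Every sequence of the resulting functions of $a$ has a subsequence converging uniformly to a nontrivial linear combination of exponentials, with exponents among
$$
f_1,\quad f_2,\quad\overline{f_2},\quad f_3+2\pi i,\quad f_3-2\pi i .
$$
These have distinct imaginary parts, so the limit is not identically zero. By Hurwitz's theorem, the number of roots with $|a|\le1/2$ is bounded. The three intervals therefore contain $O(1)$ roots.
\end{proof}

The roots near $\frac12\mathbb Z$ have the same origin as the real roots of the Bernoulli polynomials, for which see \cite{De}.

\section{The signs of the coefficients}\label{signs}
Write $P_r(-x)=\sum_ja_{r,j}x^{2r-j}$, and let $J(r)$ be the least $j\ge 0$ with $a_{r,j}\le0$. Alternation would mean that $J(r)=2r$. We will see that $a_{r,j}$ behaves like the coefficient of $s^j$ in $K(s)^{r-j}$, where
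$$
K(s):=\frac{4\Psi(s)}s=1+\frac4{s^2}\int_0^sg(v)\,dv .
$$
We have $K(s)+K(-s)=2$ and $K(s)=1+s/18+O(s^3)$. For $\sigma\ge0$,
\begin{equation}\label{kk}
K(s)=2-\frac{4(\log s-1)}s-\frac{4L(s)}{s^2}.
\end{equation}
Thus $K$ is bounded in the right half-plane. On its boundary, $\Re K(\pm i\eta)=1+\rho(\eta)$, where
$$
\rho(\eta)=4\pi n\bigl(\eta-\pi(n+1)\bigr)/\eta^2,\qquad n=\lfloor\eta/2\pi\rfloor .
$$
This function vanishes up to $2\pi$ and then increases to $1$. Comparing real parts on the boundary, we obtain
\begin{equation}\label{herg}
K(s)=1+\frac2\pi\int_{2\pi}^\infty\arctan\frac s\eta\,d\rho(\eta),\qquad K'(s)=\frac2\pi\int_{2\pi}^\infty\frac{\eta\,d\rho(\eta)}{\eta^2+s^2}\qquad(\sigma>0).
\end{equation}
In particular $1<\Re K<2$ for $\sigma>0$, and $\Im K\ge0$ in the first quadrant.

\begin{lemma}\label{uni}
The function $\varpi(s):=sK'(s)/K(s)$ has a single critical point $s_*$ on $(0,\infty)$. It is a nondegenerate maximum, and $\omega_*:=\varpi(s_*)$ satisfies $0.18<\omega_*<0.184$.
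\end{lemma}
\begin{proof}
Let $I(s):=s\Psi(s)$, so that $I'=\log((e^s-1)/s)$ and $\varpi=sI'/I-2$. For real $\omega$, the function $(\varpi-\omega)I$ vanishes at $0$ together with its derivative. Its second derivative is
$$
sI'''-\omega I''=\frac1{s(e^s-1)^2}\sum_{n\ge3}(n-2)(2^{n-1}-1)(\omega_n-\omega)\frac{s^n}{n!},\qquad\omega_n:=\frac{2^n-2-n(n-1)}{(n-2)(2^{n-1}-1)} .
$$
The values $\omega_3,\dots,\omega_{10}$ are $0,\frac17,\frac29,\frac8{31},\frac4{15},\frac{33}{127},\frac{146}{595},\frac{233}{1022}$, and $\omega_n>2/(n-1)>\omega_{n+1}$ for $n\ge10$. So $\omega_n$ increases and then decreases. By Descartes' rule and Rolle's theorem, $\varpi-\omega$ has at most two positive zeros, counted with multiplicity. As $\varpi$ is positive and tends to $0$ at both ends, the assertions about $s_*$ follow.

The derivative $\varpi'$ has the sign of $sI''/I'-1-\varpi$. At $s=8$ we have $\varpi=0.1805\ldots$ and $sI''/I'-1=0.1828\ldots$. Hence $s_*>8$ and $\omega_*>0.18$. Finally, $1+\omega_*$ is the value of $sI''/I'$ at $s_*$, and for all $s\ge8$,
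$$
\frac{sI''}{I'}\le\frac{s-0.997}{s-\log s-0.001}<1.184 .\qedhere
$$
\end{proof}

For $0<\omega\le\omega_*$, let $s_\omega\le s_*$ solve $\varpi(s_\omega)=\omega$. Let $d(s)$ be the distance from $s$ to the nonzero multiples of $2\pi i$.

\begin{lemma}\label{desc}
For $0<\omega\le\omega_*$ there is a simple closed contour around $0$ in $\Omega$ on which $|K(s)|\,|s|^{-\omega}$ attains its maximum only at $s_\omega$. It leaves $s_\omega$ in the directions $\pm i$ if $\omega<\omega_*$, and $e^{\pm2\pi i/3}$ if $\omega=\omega_*$. On it,
\begin{equation}\label{safe}
0<\omega_*|s^2K(s)|<80\,d(s).
\end{equation}
\end{lemma}
\begin{proof}
Put $\chi:=\log K-\omega\log s$ and $V:=\Im\chi=\arg K-\omega\theta$. First let $\omega=\omega_*$. Let $\theta_0:=\arg(3.5+6i)$, and let $\mathcal D$ be the set of points of the open first quadrant with $|s|<100$ that satisfy $y<6$ or $\theta<\theta_0$. We examine $V$ on the boundary of $\mathcal D$.

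On the segment $y=6$, $0\le\sigma\le3.5$, formula \eqref{herg} shows that $\Re K$ increases and $\Im K$ decreases with $\sigma$. So both $\arg K$ and $\theta$ decrease. By \eqref{kk}, at $\sigma=1.6,\ 2.6,\ 3.5$ the values of $\arg K$ exceed $0.299,\ 0.249,\ 0.215$. At $\sigma=0,\ 1.6,\ 2.6$ the values of $0.184\,\theta$ are less than $0.290,\ 0.242,\ 0.214$. Hence $V>0$ on the segment.

On the arc $|s|=100$, $0<\theta\le\theta_0$, formula \eqref{kk} gives $|\varpi|\le|sK'|<0.12$. Since $\partial_\theta\arg K=\Re\varpi$, we have $V<0$ there.

On the ray $\theta=\theta_0$ beyond $3.5+6i$, the sign of $V$ is that of $\Im(e^{-i(2+\omega)\theta_0}I(s))$. The second derivative of this expression in $R$ is
$$
\Im\Bigl(e^{-i\omega\theta_0}\Bigl(1-\frac1s+\frac1{e^s-1}\Bigr)\Bigr)<-0.186+0.144+0.032<0 .
$$
So $V$ has just one zero on this part of the ray, and there $\partial_\theta\Re\chi=-R\,\partial_RV>0$. The direction of steepest descent at that zero thus points into $\mathcal D$.

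Follow the path of steepest descent of $\Re\chi$ that leaves $s_*$ in the direction $e^{2\pi i/3}$, continuing downhill through any critical point. On it $V=0$. It must reach the boundary of $\mathcal D$, because $\chi$ is holomorphic on $\overline{\mathcal D}\setminus\{0\}$ and $\Re\chi\to+\infty$ at $0$. By the above, it cannot arrive at the segment, the arc or the ray. It cannot return to the positive real axis, since $V=0$ there and the meeting point would be a second real critical point. So it ends on the imaginary axis between $0$ and $6i$.

If $\omega<\omega_*$, then $V=(\omega_*-\omega)\theta>0$ on the path just found, apart from its initial point. So the path of steepest descent from $s_\omega$ is trapped between that path and the axes. It too ends on the imaginary axis.

On these paths $\arg K\le\omega_*\pi/2$, so $|K|<2.1$. In $\overline{\mathcal D}$, either $|s|^2\le48.25$ and $d(s)\ge2\pi-6$, or $|s|\le100$ and $d(s)\ge|s|/2$. This gives \eqref{safe}. Now reflect in both axes. For $\sigma>0$ we have $0<|K(-s)|=|2-K(s)|<|K(s)|$, which completes the proof.
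\end{proof}

Numerically, $s_*\approx8.33$, $\omega_*\approx0.1807$ and $c_*:=-s_*^2\varpi''(s_*)/2\approx0.060$. Let $-z_1\approx-2.338$ be the largest zero of the Airy function $\operatorname{Ai}$.

\begin{theorem}\label{alt}
As $r\to\infty$ we have $J(r)=\delta r+(\delta'+o(1))r^{1/3}$, where
$$
\delta:=\frac{\omega_*}{1+\omega_*}\approx0.1530,\qquad\delta':=\frac{z_1c_*^{1/3}}{(1+\omega_*)^{4/3}}\approx0.73 .
$$
\end{theorem}
\begin{proof}
Put $n=r-j$ and assume that $1\le j\le1.1\,\omega_*n$. Replace $x$ by $-x$ in \eqref{gent}, and use
$$
-S_{2m}(-x)=\frac{x^{2m+1}}{2m+1}-\frac{x^{2m}}2+\sum_{k\ge1}\frac{B_{k+1}}{(k+1)!}\frac{d^k}{dx^k}x^{2m}.
$$
Change variables to $s=xt$ and $z=x^2t/4$. Then $t=s^2/(4z)$ and $x^{2r-j}t^r=s^j(4z)^n$, so
$$
\frac{a_{r,j}}{4^jr!}=[s^jz^n]\exp\Bigl(zK(s)+\frac{f(s)}2+\frac{r-1}2t-\Bigl(\frac st+r+1\Bigr)g(t)+\sum_{1\le k\le j/2}\frac{B_{k+1}}{(k+1)!}t^kg^{(k)}(s)\Bigr).
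$$
We have dropped the terms with $k>j/2$, since they are divisible by $s^{j+1}$. What remains is holomorphic for $s\in\Omega$ and $|t|<2\pi$.

Let $s$ lie in a compact subset of $\Omega$ on which $K\ne0$ and $\omega_*|s^2K|<80\,d(s)$. Extract $[z^n]$ on the circle $|z|=n/|K(s)|$, where $|t|=|s^2K|/(4n)$. The series defining $g$ gives $g^{(k)}(s)\ll(k-1)!\,d(s)^{-k}$. So the $k$th term of the sum is
$$
\ll\Bigl(\frac{k|t|}{2\pi e\,d(s)}\Bigr)^k\le\Bigl(\frac{10k}{\pi e\,\omega_*n}\Bigr)^k .
$$
The last base is below $0.65$, so the sum is $O(1/n)$. The term containing $g(t)$ is also $O(1/n)$. Laplace's method at $z=n/K(s)$ now yields
\begin{equation}\label{coef}
\frac{n!\,a_{r,j}}{4^jr!}=\frac1{2\pi i}\oint K(s)^n\bigl(A(s)+o(1)\bigr)\frac{ds}{s^{j+1}},\qquad A(s):=\exp\Bigl(\frac{f(s)}2+\frac r{8n}s^2K(s)\Bigr),
\end{equation}
with $o(1)$ uniform on any contour in such a set. Note that $A(s)>0$ for $s\ge0$. We find the sign of \eqref{coef} along sequences with $j/n\to\omega\in[0,\omega_*]$.

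If $0<\omega<\omega_*$, use the contour of Lemma \ref{desc}, adjusted to pass through $s_{j/n}$. This is a simple real saddle-point crossed vertically, so $a_{r,j}>0$ for large $r$.

If $\omega=0$, use the circle through $s_{j/n}\sim18j/n$. On it $\frac nj\log K(s)\to e^{i\theta}$ with all derivatives, and $A\to1$. For fixed $j$ the integral is asymptotic to $(n/18)^j/j!$, and for $j\to\infty$ Laplace's method applies. In both cases $a_{r,j}>0$ for large $r$.

If $\omega=\omega_*$, write $j=\omega_*n+Tn^{1/3}$ and $s=s_*e^v$. Up to a positive constant factor,
$$
K(s)^ns^{-j}=\exp\bigl(-nc_*v^3/3-Tn^{1/3}v+O(n|v|^4)\bigr).
$$
Suppose that $T$ converges. Use the contour of Lemma \ref{desc} and rescale $v$ by $n^{-1/3}$. By dominated convergence, a positive multiple of \eqref{coef} tends to
$$
\frac1{2\pi i}\int_{\infty e^{-2\pi i/3}}^{\infty e^{2\pi i/3}}e^{-c_*v^3/3-Tv}\,dv=c_*^{-1/3}\operatorname{Ai}\bigl(-c_*^{-1/3}T\bigr).
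$$

Suppose instead that $T\to-\infty$. The real saddle-point $s_{j/n}$ is at $v_0\sim-(|T|/c_*)^{1/2}n^{-1/3}$. In a small fixed neighborhood of $s_*$, replace the contour by the segments $v=v_0+pe^{\pm2\pi i/3}$ with $p\ge0$. On them, the exponent minus its value at $v_0$ is
$$
nc_*\Bigl(\bigl(1+o(1)\bigr)|v_0|\,e^{\pm4\pi i/3}p^2-\bigl(1+o(1)+O(p)\bigr)p^3/3\Bigr).
$$
Both terms have negative real part. Since $n|v_0|^3\to\infty$, the quadratic term determines the asymptotics. The resulting Gaussian integral is positive, so $a_{r,j}>0$ for large $r$.

The function $\operatorname{Ai}$ is positive on $(-z_1,\infty)$ and changes sign at $-z_1$. So, for any small $\epsilon>0$ and all large $r$, we have $a_{r,j}>0$ whenever $T\le c_*^{1/3}z_1-\epsilon$, and $a_{r,j}<0$ for some $j$ with $T\le c_*^{1/3}z_1+\epsilon$. Solving $j=\omega_*(r-j)+T(r-j)^{1/3}$ for $j$ completes the proof.
\end{proof}

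We close with two matters not settled here. Theorem \ref{range} does not decide whether $P_r$ alternates for $8\le r\le109$, which is a finite computation. Also, Theorem \ref{real} leaves about $1.273r$ non-real roots, and we have not determined their limiting distribution.

\end{document}
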